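\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[height=22.5cm, width=16cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\newcommand{\mbb}[1]{\mathbb{#1}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ol}[1]{\overline{#1}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}

\title{Quotients of bounded symmetric domains by transverse groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
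Let $D$ be a bounded symmetric domain of tube type and let $\Gamma$ be a
discrete group of automorphisms whose limit set consists of pairwise transverse
points of the Shilov boundary. We prove that $D/\Gamma$ is Stein unless $\Gamma$
acts cocompactly on a diagonal disc. No finiteness or growth condition is
imposed on $\Gamma$. We also prove that the quotient of any bounded symmetric
domain by a group which is Anosov with respect to the Shilov boundary, and the
quotient of Teichm\"uller space by a convex cocompact group, are proper
modifications of Stein spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $D\subset\mbb{C}^n$ be a bounded domain of holomorphy and let $\Gamma$ be a
discrete subgroup of $\Aut_\mathcal{O}(D)$. The quotient $X:=D/\Gamma$ is a
normal complex space, and the basic problem is to decide from the group whether
it is Stein. For the unit disc $\Delta$ the theorem of Behnke and Stein
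(\cite{BeSt}) gives the answer: $X$ is Stein unless it is compact. In this paper
we extend this statement to domains of higher rank.

In higher dimension most known results concern either very small groups or the
unit ball $\mbb{B}_n$. Miebach proved in~\cite{Mie1} that the quotient of a
bounded homogeneous domain by a cyclic group is Stein, and he studied unipotent
groups in~\cite{Mie2}. Convex cocompact quotients of $\mbb{B}_n$ are
holomorphically convex, and they are Stein if the critical exponent is less than
two (\cite{DK}). Building on~\cite{Chen} and~\cite{Mie2}, Sarem showed that a
geometrically finite quotient of $\mbb{B}_n$ is holomorphically convex if and
only if the quotients by its parabolic subgroups are Stein (\cite{Sar}). In
higher rank there are results for quotients of a special form, such as disc and
ball bundles (\cite{DO}, \cite{Tak}) and certain quotients of crown domains
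(\cite{BHH}, \cite{Vit}). The problem of finding criteria for general bounded
symmetric domains is raised in~\cite{Sar2}, where work in progress of Davalo and
Sarem on conditions involving the entropy of $\Gamma$ is announced. We know that
work only from the announcement.

Let $D$ be a bounded symmetric domain in its Harish-Chandra realization, with
Shilov boundary $S$. The limit set $\Lambda$ of $\Gamma$ is the set of
accumulation points of $\Gamma\cdot0$ in $\partial D$. We call $\Gamma$
\emph{transverse} if $\Lambda\subset S$ and if the open segment between any two
distinct points of $\Lambda$ lies in $D$. These are the regular antipodal groups
of~\cite{KLP}, or the transverse groups of~\cite{CZZ}, for the flag manifold
$S$. In rank one every discrete group is transverse. In general the class
contains the groups which are Anosov or relatively Anosov with respect to $S$,
together with all their subgroups. A \emph{diagonal disc} is the image of
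$\Delta\cdot e$, $e\in S$, under an automorphism of $D$. Our main result is the
following.

\begin{thmA}
Let $D$ be a bounded symmetric domain of tube type and let
$\Gamma\subset\Aut_\mathcal{O}(D)$ be transverse. Then $X=D/\Gamma$ is a Stein
space, unless $\Gamma$ preserves a diagonal disc $Z$ with $Z/\Gamma$ compact. In
that case one obtains a Stein space by contracting the curve $Z/\Gamma$ to a
point.
\end{thmA}

For $D=\Delta$ this is the statement of Behnke and Stein. The group need not be
finitely generated, and there is no condition on its entropy or on its cusps.
For instance, the quotient of the Siegel upper half-space of degree $m\geq2$ by a
Hitchin representation into ${\rm{Sp}}(2m,\mbb{R})$ is Stein. The same holds for
every maximal representation of a closed surface group which does not preserve a
diagonal disc. As a by-product we find that $\mbb{B}_n/\Gamma$ is Stein for
every torsion-free discrete subgroup of ${\rm{PO}}(n,1)$. This was asked by Chen
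in~\cite{Chen} and proved for geometrically finite and parabolic groups
in~\cite{Sar}.

Theorem~A fails for $\mbb{B}_n$, $n\geq2$, because of cusps. For geometrically
finite groups we show that cusps are the only obstruction to holomorphic
convexity, whatever the domain. We call a transverse group \emph{geometrically
finite} if it acts cocompactly on the set of pairs of distinct limit points, as
relatively Anosov groups do. A subgroup is \emph{parabolic} if its limit set is a
single point. A complex space is \emph{$1$--convex} if it is a proper
modification of a Stein space in finitely many points.

\begin{thmB}
Let $D$ be any bounded symmetric domain and let $\Gamma$ be transverse and
geometrically finite. If $D/P$ is Stein for every parabolic subgroup $P$ of
$\Gamma$, then $D/\Gamma$ is $1$--convex. In particular, $D/\Gamma$ is
$1$--convex whenever $\Gamma$ is Anosov with respect to $S$.
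\end{thmB}

Theorem~B comes from a criterion for arbitrary bounded domains of holomorphy,
which also applies to the Teichm\"uller space $\mathcal{T}_g$ of a closed surface
of genus $g\geq2$.

\begin{thmC}
If $\Gamma$ is a convex cocompact subgroup of the mapping class group, then
$\mathcal{T}_g/\Gamma$ is $1$--convex. If $\Gamma$ is moreover free, for example
generated by a pseudo-Anosov class, then $\mathcal{T}_g/\Gamma$ is Stein.
\end{thmC}

Let us outline the proof of Theorem~A. In rank one the starting point is the
geodesic convex hull of the limit set, which in higher rank is in general far too
large (\cite{KlLe}, \cite{Qui}). We use instead the polynomial hull of
$\Gamma K\cup\Lambda$, where $K\subset D$ is compact. This hull is invariant, and
by transversality it meets $\partial D$ only in $\Lambda$. Points outside of it
are separated from $K$ by Poincar\'e series of plurisubharmonic functions. The
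hull need not be compact modulo $\Gamma$, and here the tube type condition
enters. The Jordan determinant provides a hypersurface through each point of $D$
whose closure misses $S$. If a point of the hull is far from $\Gamma K$, we move
its hypersurface to infinity without meeting $\Gamma K$, and Runge's method of
pushing poles separates the point from $K$. It follows that $X$ is $1$--convex.
Finally, a reflection argument shows that an irreducible analytic set which
accumulates only on $\Lambda$ is a diagonal disc.

Section~2 collects the background material. In Section~3 we construct invariant
plurisubharmonic functions on general bounded domains and prove Theorem~B, and in
Section~4 we treat Teichm\"uller space. Section~5 contains the pole pushing
argument. In the last section we complete the proof of Theorem~A, derive the
applications and discuss the hypotheses.

\section{Background on bounded symmetric domains}

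General references for the first three subsections are~\cite{Loos} and
Chapter~X of~\cite{FK}. The domains may be reducible. Since finite quotients of
Stein spaces are Stein, we always assume that $\Gamma$ is infinite.

\subsection{The Shilov boundary}

Let $D\subset\mbb{C}^n$ be a bounded symmetric domain of rank $r$ in its
Harish-Chandra realization and let $G:=\Aut_\mathcal{O}(D)$. The domain $D$ is
convex. The space $\mbb{C}^n$ is Zariski open in a projective manifold $M$, the
compact dual, to which the $G$--action extends. In particular $G$ acts
continuously on $\ol{D}$, and each $g\in G$ is holomorphic near $\ol{D}$.

For a suitable Hermitian norm $\abs{\cdot}$ the isotropy group $G_0$ of the
origin is unitary, and there are orthonormal vectors $e_1,\dotsc,e_r$ such that
each $z\in\ol{D}$ can be written as
\begin{equation*}
z=k(s_1e_1+\dotsb+s_re_r),\qquad k\in G_0,\quad0\leq s_i\leq1.
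\end{equation*}
The numbers $s_i$ are unique up to order. We have $z\in D$ if and only if all
$s_i<1$, and $z\in S$ if and only if all $s_i=1$. Thus $S$ is the set where
$\abs{\cdot}$ attains its maximum on $\ol{D}$. It is a $G$--orbit and a flag
manifold of the identity component of $G$.

\subsection{Transverse groups}

Two points of $S$ are called transverse if the open segment between them lies in
$D$, that is, if they do not lie in the closure of a common boundary component.
This relation is $G$--invariant.

\begin{remark}
Let us compare this with the terminology of~\cite{KLP} and~\cite{CZZ}. Each pair
in $S$ is $G$--equivalent to a pair $\bigl(\sum e_i,\sum\pm e_i\bigr)$. It is
transverse if and only if all signs are negative, which means that the two flags
are opposite. Moreover, for $z=g\cdot0$ the $s_i$ are the hyperbolic tangents of
the coordinates of the Cartan projection of $g$. In each simple factor, the
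simple root which defines $S$ is a positive multiple of the smallest coordinate.
Hence $\Lambda\subset S$ says that these roots tend to infinity along $\Gamma$.

In particular, groups which are Anosov (\cite{Lab}, \cite{GW}) or relatively
Anosov (\cite{ZZ}) with respect to $S$ are transverse. Their limit set is
equivariantly homeomorphic to the Gromov or Bowditch boundary. They are
geometrically finite in our sense, since every complete geodesic in the
corresponding Gromov hyperbolic space meets the complement of the horoballs, on
which the group acts cocompactly. An Anosov group has no parabolic subgroups,
because every infinite subgroup of a hyperbolic group has at least two limit
points.
\end{remark}

For a non-empty compact set $K\subset D$ we write $L_K:=\Gamma K\cup\Lambda$.

\begin{lemma}\label{Lem:Transverse}
Let $\Gamma$ be transverse.
\begin{enumerate}
\item If $\gamma_j\in\Gamma$ and $\gamma_j\cdot0\to\xi\in\partial D$, then
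$\gamma_j\to\xi$ locally uniformly on $D$.
\item The set $L_K$ is compact, and its Euclidean convex hull is contained in
$D\cup\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\colon D\to\ol{D}$ be the limit of a subsequence of $(\gamma_j)$. Since
$f(0)=\xi\in S$, the function $\abs{f}^2$ is maximal at $0$, so $f$ is constant.
By Montel's theorem this proves (1), and hence the compactness of $L_K$.

Consider a convex combination of distinct points of $L_K$ with positive
coefficients. It lies in $D$ if one of the points does. By transversality it also
lies in $D$ if two of the points are in $\Lambda$. In the remaining case it is a
point of $\Lambda$.
\end{proof}

\subsection{Domains of tube type}\label{Sub:Tube}

If $D$ is of tube type, we may take $\mbb{C}^n$ to be the complexification of a
Euclidean Jordan algebra $\mbb{R}^n$ with unit $e\in S$ and symmetric cone
$\Omega$. Let $N$ denote the Jordan determinant and $\mbb{H}$ the upper
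half-plane. We will use the following facts.
\begin{enumerate}
\item The polynomial $N$ satisfies $\abs{N(z)}=s_1\dotsm s_r$. Thus $N(0)=0$, the
function $\abs{N}$ is $G_0$--invariant, and $\abs{N}\leq1$ on $\ol{D}$ with
equality exactly on $S$.
\item The map $z\mapsto N(z)z^{-1}$ is polynomial, and $z^{-1}=\ol{z}$ for
$z\in S$.
\item The Cayley transform $c(z)=i(e+z)(e-z)^{-1}$ extends to an automorphism of
$M$. It maps $D$ onto $\mbb{R}^n+i\Omega$, the points of $S$ transverse to $e$
onto $\mbb{R}^n$, and $\Delta\cdot e$ onto $\mbb{H}\cdot e$.
\end{enumerate}
Since $\Omega$ is homogeneous, $c^{-1}(\mbb{H}\cdot a+b)$ is a diagonal disc for
all $a\in\Omega$ and $b\in\mbb{R}^n$.

\subsection{The Levi problem}

We recall the following classical results, see~\cite{Nar}, \cite{FN}
and~\cite{St}.

\begin{theorem}\label{Thm:Levi}
Let $Y$ be a normal complex space with countable topology.
\begin{enumerate}
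\item The space $Y$ is $1$--convex if and only if it has a continuous exhaustion
which is strictly plurisubharmonic outside a compact set. In this case the union
$A$ of the compact irreducible analytic subsets of positive dimension is compact
and analytic, and contracting its connected components yields a normal Stein
space. In particular, $Y$ is then Stein if and only if $A=\emptyset$.
\item If $\psi$ is a continuous plurisubharmonic function on $Y$ and all sets
$\{\psi<c\}$ are Stein, then $Y$ is Stein.
\item A continuous function on $Y$ which is plurisubharmonic outside a nowhere
dense analytic set is plurisubharmonic.
\end{enumerate}
\end{theorem}

We call $A$ the exceptional set. We identify functions on $D/\Gamma$ with
invariant functions on $D$. By (3), a continuous invariant function which is
(strictly) plurisubharmonic on $D$ has the same property on $D/\Gamma$.

\section{Discrete groups acting on bounded domains}

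In this section $D\subset\mbb{C}^n$ is an arbitrary bounded domain of holomorphy,
$\Gamma$ is a discrete subgroup of $\Aut_\mathcal{O}(D)$, and $X=D/\Gamma$.

\subsection{Reduction to the compactness of a hull}

Let $\mathcal{P}$ be the set of continuous $\Gamma$--invariant plurisubharmonic
functions $\psi\colon D\to[0,\infty)$ which are strictly plurisubharmonic on
$\{\psi>0\}$. It is stable under positive multiples and locally finite sums.
Poincar\'e series of plurisubharmonic functions are used in~\cite{DK} under a
growth condition on $\Gamma$. We avoid such a condition by working with locally
finite series.

\begin{definition}
Let $K\subset D$ be compact. A continuous plurisubharmonic function
$v\colon D\to\mbb{R}$ is \emph{$K$--admissible} if $v\leq0$ on $\Gamma K$ and if,
for every compact $K'\subset D$, we have $v\leq0$ on $\gamma K'$ for all but
finitely many $\gamma\in\Gamma$. We set
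\begin{equation*}
K^\sharp:=\{z\in D;\ v(z)\leq0\text{ for all $K$--admissible }v\}.
\end{equation*}
\end{definition}

The set $K^\sharp$ is closed in $D$ and $\Gamma$--invariant.

\begin{lemma}\label{Lem:Series}
Let $v$ be $K$--admissible and let $\varepsilon>0$. Then there is a
$\psi\in\mathcal{P}$ with $\psi=0$ on $K$ and $\psi\geq v-\varepsilon$ on $D$.
\end{lemma}

\begin{proof}
Choose $b$ with $\abs{z}^2\leq b$ on $D$. The function
$v_\varepsilon:=v+\varepsilon\bigl(\abs{z}^2/b-1\bigr)$ is strictly
plurisubharmonic and lies between $v-\varepsilon$ and $v$. Therefore the sum
$\psi:=\sum_{\gamma\in\Gamma}\max(v_\varepsilon\circ\gamma,0)$ is locally finite
and vanishes on $K$. Near a point where $\psi>0$, one of its terms is strictly
plurisubharmonic.
\end{proof}

\begin{proposition}\label{Prop:Reduction}
If $K^\sharp/\Gamma$ is compact for every non-empty compact $K\subset D$, then
$X$ is $1$--convex.
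\end{proposition}

\begin{proof}
Choose compact sets $K_j\subset K_{j+1}^\circ$ with union $D$ such that
$K_j^\sharp\subset\Gamma K_{j+1}^\circ$. By Lemma~\ref{Lem:Series}, for each point
of the compact set $K_{j+2}\setminus\Gamma K_{j+1}^\circ$ there is a function in
$\mathcal{P}$ which is positive at this point and vanishes on $K_j$. A finite sum
of multiples of these functions gives a $\psi_j\in\mathcal{P}$ with $\psi_j=0$ on
$K_j$ and $\psi_j\geq j$ on $K_{j+2}\setminus\Gamma K_{j+1}^\circ$. The locally
finite sum $\sum_j\psi_j\in\mathcal{P}$ is an exhaustion of $X$, and it is
strictly plurisubharmonic outside its compact zero set.
\end{proof}

\subsection{A criterion for $1$--convexity}

Fix $z_0\in D$, let $\Lambda:=\ol{\Gamma\cdot z_0}\cap\partial D$ and write again
$L_K:=\Gamma K\cup\Lambda$. We consider the following conditions.
\begin{enumerate}
\item[(a)] If $\gamma_j\in\Gamma$ and $\gamma_j\cdot z_0\to\xi\in\partial D$, then
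$\gamma_j\to\xi$ locally uniformly on $D$.
\item[(b)] For every compact $K\subset D$ and every
$\zeta\in\partial D\setminus\Lambda$ there is a continuous function $u$ on
$\ol{D}$, plurisubharmonic on $D$, with $u(\zeta)>\sup_{L_K}u$.
\item[(c)] The action of $\Gamma$ extends to an action by homeomorphisms on
$D\cup\Lambda$, and there is a $\delta>0$ such that
$\sup_{\gamma\in\Gamma}\abs{\gamma\xi-\gamma\xi'}\geq\delta$ for all distinct
$\xi,\xi'\in\Lambda$.
\end{enumerate}
Under condition (a) the limit sets of $\Gamma$ and of its subgroups do not depend
on $z_0$, the set $L_K$ is compact, and every neighborhood of $\Lambda$ contains
$\gamma K$ for all but finitely many $\gamma$. Consequently, a continuous function
on $\ol{D}$ which is plurisubharmonic on $D$ and negative on $L_K$ is
$K$--admissible.

\begin{theorem}\label{Thm:Criterion}
Suppose that {\rm(a)}, {\rm(b)} and {\rm(c)} hold and that $D/P$ is Stein for
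every parabolic subgroup $P\subset\Gamma$. Then $X$ is $1$--convex.
\end{theorem}

The first lemma provides a substitute for the distance to the convex core.

\begin{lemma}\label{Lem:Core}
If {\rm(a)} and {\rm(b)} hold, there is a $\psi\in\mathcal{P}$ such that the
closure in $\mbb{C}^n$ of each set $\{\psi<c\}$ is contained in $D\cup\Lambda$.
\end{lemma}

\begin{proof}
Let $K_j\subset K_{j+1}^\circ$ be compact sets with union $D$, and let $F_j$ be the
set of points of $\partial D$ at distance at least $1/j$ from $\Lambda$. For
$\zeta\in F_j$ we normalize the function in (b) so that $u<0$ on $L_{K_j}$ and
$u(\zeta)>j+1$. The maximum of finitely many of these functions is
$K_j$--admissible and exceeds $j+1$ near $F_j$. By Lemma~\ref{Lem:Series} there is
a $\psi_j\in\mathcal{P}$ which vanishes on $K_j$ and exceeds $j$ near $F_j$. Then
$\psi:=\sum_j\psi_j$ tends to infinity at every point of
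$\partial D\setminus\Lambda$.
\end{proof}

Let $\rho\colon X\to[0,\infty)$ be any continuous exhaustion.

\begin{lemma}\label{Lem:Thin}
Suppose that {\rm(a)} and {\rm(c)} hold. Let $U\subset D$ be open and invariant
with $\ol{U}\subset D\cup\Lambda$. If $R$ is large, then the stabilizer of each
connected component of $U_R:=U\cap\{\rho>R\}$ is finite or parabolic.
\end{lemma}

\begin{proof}
The formula $m(z,w):=\sup_{\gamma\in\Gamma}\abs{\gamma z-\gamma w}$ defines an
invariant metric on $D\cup\Lambda$. With respect to the Euclidean topology it is
lower semi-continuous, and by the Cauchy estimates it is continuous on
$D\times D$.

We claim that for large $R$ it omits the value $\delta/2$ on $U_R\times U_R$.
Otherwise there are $z_j,w_j\in U$ with $\rho(z_j),\rho(w_j)\to\infty$ and
$m(z_j,w_j)=\delta/2$. After applying elements of $\Gamma$ we have
$\abs{z_j-w_j}\geq\delta/4$. A subsequence of $(z_j,w_j)$ converges to a pair of
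distinct points $\xi,\xi'\in\Lambda$. Then $m(\xi,\xi')\leq\delta/2$, contrary to
(c).

Let $W$ be a component of $U_R$. By connectedness $m<\delta/2$ on $W\times W$,
hence $m\leq\delta/2$ on $\ol{W}\times\ol{W}$. So $\ol{W}\cap\partial D$ consists
of at most one point, and it contains the limit set of the stabilizer of $W$.
\end{proof}

We now patch together exhaustions of the parabolic quotients. For the ball,
compare~\cite{Chen} and~\cite{Sar}.

\begin{proof}[Proof of Theorem~\ref{Thm:Criterion}]
Let $\psi$ be as in Lemma~\ref{Lem:Core} and let $c>0$. We first show that
$X_c:=\{x\in X;\ \psi(x)<c\}$ is $1$--convex.

Apply Lemma~\ref{Lem:Thin} to $U=\{\psi<c+1\}$. Let $W_1,W_2,\dotsc$ represent the
$\Gamma$--orbits of components of $U_R$, and let $\Gamma_i$ be the stabilizer of
$W_i$. Each $D/\Gamma_i$ is Stein, so it has a continuous strictly
plurisubharmonic exhaustion $\varphi_i\geq i$. Since $U_R/\Gamma$ is the disjoint
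union of the spaces $W_i/\Gamma_i$, the $\varphi_i$ define a strictly
plurisubharmonic function $\varphi$ on $U_R/\Gamma$. The set
$F:=\{\psi\leq c,\ \rho\geq R+1\}$ is closed in $D$ and contained in $U_R$. Hence
$(F\cap W_i)/\Gamma_i$ is closed in $D/\Gamma_i$, and it follows that $\varphi$ has
compact sublevel sets on $F/\Gamma$.

Choose $a>0$ such that $\varphi<a$ on the compact set
$(F/\Gamma)\cap\{\rho\leq R+2\}$. We define a continuous plurisubharmonic
function $\varphi'$ on $X_c$ by setting $\varphi':=a$ where $\rho<R+2$ and
$\varphi':=\max(\varphi,a)$ where $\rho>R+1$. Then
\begin{equation*}
\sigma:=\varphi'+\frac{1}{c-\psi}
\end{equation*}
is an exhaustion of $X_c$. It is strictly plurisubharmonic wherever $\varphi'>a$
or $\psi>0$, that is, outside the compact set $\{\sigma\leq a+1/c\}$. Thus $X_c$ is
$1$--convex.

On a compact irreducible analytic subset of $X$ of positive dimension $\psi$ is
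constant, and the constant is zero because $\psi\in\mathcal{P}$. So all $X_c$ have
the same exceptional set $A$. Contracting the components of $A$ in $X$ we obtain a
normal space $X'$. By Theorem~\ref{Thm:Levi}~(3) the function $\psi$ descends to a
continuous plurisubharmonic function on $X'$, and its sublevel sets are Stein.
Hence $X'$ is Stein by Theorem~\ref{Thm:Levi}~(2).
\end{proof}

\begin{proof}[Proof of Theorem~B]
Condition (a) is Lemma~\ref{Lem:Transverse}~(1). By
Lemma~\ref{Lem:Transverse}~(2), condition (b) holds with a real affine function
$u$. Condition (c) follows from cocompactness on pairs of distinct limit points.
\end{proof}

\begin{corollary}\label{Cor:Free}
Let $D$ be a bounded symmetric domain and let $\Gamma$ be transverse and
geometrically finite, with virtually cyclic parabolic subgroups. Then $D/\Gamma$
is $1$--convex. If $\Gamma$ is moreover torsion-free with
$H^2(\Gamma,\mbb{R})=0$, for example free, then $D/\Gamma$ is Stein.
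\end{corollary}

\begin{proof}
Quotients of bounded homogeneous domains by discrete cyclic groups are Stein
by~\cite{Mie1}, and so are their finite quotients. Hence Theorem~B applies. Under
the additional hypothesis the K\"ahler form of the Bergman metric is exact on the
aspherical manifold $D/\Gamma$. By Stokes' theorem the exceptional set is empty.
\end{proof}

\section{Example: Teichm\"uller space}

Let $\Sigma$ be a closed surface of genus $g\geq2$. We realize $\mathcal{T}_g$ as a
Bers slice $D\subset\mbb{C}^{3g-3}$, which is a contractible bounded domain of
holomorphy (\cite{BeEh}). The points of $\ol{D}$ are Kleinian surface groups, all
with the same bottom end invariant. Let $\mathcal{C}$ be the curve complex of
$\Sigma$. Its Gromov boundary is the space $\mathcal{EL}$ of ending laminations
(see~\cite{BBCM}). We need two known results.
\begin{enumerate}
\item For $\lambda\in\mathcal{EL}$ there is exactly one point
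$\xi_\lambda\in\partial D$ with top end invariant $\lambda$. A sequence $(z_j)$ in
$D$ converges to $\xi_\lambda$ if and only if the shortest curves of the surfaces
$z_j$ converge to $\lambda$ in $\mathcal{C}\cup\mathcal{EL}$. This is Theorem~1.1
of~\cite{BBCM}, combined with the ending lamination theorem (\cite{BCM}) and the
compactness of $\ol{D}$.
\item For $z\in\ol{D}$ and a measured lamination $\mu$, let $h_\mu(z)$ be the
length of the realizable part of $\mu$ in the hyperbolic $3$--manifold given by
$z$. Then $h_\mu(z)$ is jointly continuous in $(z,\mu)$ (\cite{Bro}).
\end{enumerate}
For $\mu\neq0$ the function $h_\mu$ is positive on $D$. It is pluriharmonic on
$D$, since weighted simple closed curves are dense in the space of measured
laminations and the length of a curve is the real part of its complex length. The
connected laminations which are not realizable are the parabolic curves and the
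ending laminations (see~\cite[Section~2.2]{BBCM}). Hence every point of
$\partial D$ is a zero of some $h_\mu$ with $\mu\neq0$, while
$h_\mu(\xi_\lambda)=0$ forces the support of $\mu$ to be $\lambda$.

\begin{proof}[Proof of Theorem~C]
A finitely generated subgroup $\Gamma$ of the mapping class group is convex
cocompact in the sense of~\cite{FM} if and only if its orbit map to $\mathcal{C}$
is a quasi-isometric embedding (\cite[Theorem~1.3]{KeLe}). Thus $\Gamma$ is
hyperbolic, and the orbit map extends to an equivariant embedding
$\lambda\colon\partial\Gamma\to\mathcal{EL}$. The kernel of the action on $D$ is
finite and plays no role.

Let $\gamma_j\to x\in\partial\Gamma$ and let $(z_j)$ stay in a compact subset of
$D$. The shortest curves of the $z_j$ form a bounded subset of $\mathcal{C}$, so
$\gamma_jz_j\to\xi_{\lambda(x)}$ by (1). This proves (a). It also shows that
$x\mapsto\xi_{\lambda(x)}$ is a bijection $\partial\Gamma\to\Lambda$ which extends
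the orbit map continuously, hence a homeomorphism. By (1) the rule
$\gamma\xi_\lambda:=\xi_{\gamma\lambda}$ extends the action continuously to
$D\cup\Lambda$. A hyperbolic group acts cocompactly on pairs of distinct boundary
points, so (c) holds. There are no parabolic subgroups.

To verify (b), let $\zeta\in\partial D\setminus\Lambda$ and choose $\mu\neq0$ with
$h_\mu(\zeta)=0$. The function $h_\mu$ has at most one zero on $L_K$. Let $\ell$ be
a real affine function which vanishes at $\zeta$ and is negative at this zero, if
there is one. For large $t$ the function $u:=\ell-th_\mu$ is negative on the
compact set $L_K$, and $u(\zeta)=0$.

By Theorem~\ref{Thm:Criterion} the quotient is $1$--convex. If $\Gamma$ is free,
the exceptional set is empty as in the proof of Corollary~\ref{Cor:Free}.
\end{proof}

\section{Existence of exhaustions for domains of tube type}

From now on $D$ is a bounded symmetric domain of tube type and $\Gamma$ is an
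arbitrary transverse group. We write $d$ for the Bergman distance on $D$ and for
the induced distance on $X$, whose closed balls are compact. We set
$\rho(z):=d(z,\Gamma\cdot0)$.

\subsection{The polynomial hull}

Fix a non-empty compact set $K\subset D$. Let $\widehat{L}$ be the polynomial hull
of $L:=L_K$ and put $C:=\widehat{L}\cap D$. Since the polynomial hull lies in the
convex hull, Lemma~\ref{Lem:Transverse} gives
\begin{equation}\label{Eqn:Hull}
\widehat{L}=C\cup\Lambda.
\end{equation}
Every function holomorphic near the convex set $\ol{D}$ is a uniform limit of
polynomials on $\ol{D}$. Applying this to $p\circ\gamma$, where $p$ is a
polynomial, we see that $C$ is $\Gamma$--invariant. Moreover, the functions
$\abs{p}-\max_L\abs{p}-\varepsilon$ with $\varepsilon>0$ are $K$--admissible, so
that
\begin{equation}\label{Eqn:Inclusion}
K^\sharp\subset C.
\end{equation}

For $z,w\in D$ we define $\nu(z,w):=\abs{N(gz)}$, where $g\in G$ satisfies $gw=0$.
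This does not depend on the choice of $g$, and $\nu$ is invariant under the
diagonal action of $G$. The symmetry at the midpoint of $z$ and $w$ exchanges
these points, hence $\nu(z,w)=\nu(w,z)$.

\begin{lemma}\label{Lem:Far}
For every compact $K'\subset D$ there is an $R$ such that $\nu(z,w)\geq1/2$ for
all $z\in\Gamma K'$ and all $w\in C$ with $\rho(w)\geq R$.
\end{lemma}

\begin{proof}
Otherwise, by invariance, there are $z_j\in K'$ and $w_j\in C$ with
$\rho(w_j)\to\infty$ and $\nu(z_j,w_j)<1/2$. Choose $g_j\in G$ with $g_jz_j=0$.
Since $G$ acts properly, we may assume $g_j\to g\in G$. By~\eqref{Eqn:Hull} we may
also assume $w_j\to\xi\in S$. Then
$\nu(w_j,z_j)=\abs{N(g_jw_j)}\to\abs{N(g\xi)}=1$, a contradiction.
\end{proof}

The next lemma uses Rossi's local maximum principle (\cite{Ros}): if $O$ is
relatively open in $\widehat{L}$ and disjoint from $L$, then $O$ is contained in
the polynomial hull of its relative boundary in $\widehat{L}$.

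\begin{lemma}\label{Lem:Isolated}
Suppose that $C$ has a non-empty, relatively open, invariant subset $Y$ which is
disjoint from $\Gamma K$ and for which $Y/\Gamma$ is compact. Then $C/\Gamma$ is
compact.
\end{lemma}

\begin{proof}
We claim that for each $g\in G$ the function $f:=N\circ g$ has a zero in $Y$. We
have $\ol{Y}\setminus Y\subset\Lambda$, where $\abs{f}=1$, while $\abs{f}<1$ on $Y$.
So $\abs{f}$ attains its minimum $m<1$ on $\ol{Y}$ at a point $z_1\in Y$. Suppose
that $m>0$. Put $a:=f(z_1)$, choose $0<\varepsilon<\min(m/2,1-m)$ and let
\begin{equation*}
O:=\{z\in Y;\ \abs{f(z)-a}<\varepsilon\}.
\end{equation*}
This set is open in $\widehat{L}$ and disjoint from $L$. Its closure lies in $Y$,
and on its relative boundary we have $\abs{f-a}=\varepsilon$. The function
$F:=(f-a/2)^{-1}$ is a uniform limit on $\ol{O}$ of polynomials in $f$, hence of
polynomials. Since $\abs{f}\geq m$ on $Y$, we have $\abs{F}\leq2/m$ on $\ol{O}$,
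with equality exactly where $f=a$. Thus equality holds at $z_1$ and at no point of
the relative boundary. This contradicts Rossi's principle and proves the claim.

Choose a compact set $K'$ with $Y\subset\Gamma K'$. By the claim, for each $w\in D$
there is a $z\in\Gamma K'$ with $\nu(z,w)=0$. Lemma~\ref{Lem:Far} now shows that
$\rho$ is bounded on $C$.
\end{proof}

\subsection{Pushing poles to infinity}

The following is Runge's classical argument, with bounded holomorphic functions as
coefficients.

\begin{lemma}\label{Lem:Runge}
Let $f_k\colon D\to\Delta$, $k\geq0$, be holomorphic with
$\abs{f_{k+1}-f_k}\leq1/8$, and set $E_k:=\{\abs{f_k}\geq1/2\}$. Suppose that each
compact subset of $D$ lies in $E_k$ for all large $k$. Then there is an
$h\in\mathcal{O}(D)$ with $\abs{1-f_0h}\leq1/2$ on $\bigcap_kE_k$.
\end{lemma}

\begin{proof}
We may assume that no $E_k$ is empty. Let $\mathcal{R}_k$ be the algebra of
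meromorphic functions $b/f_k^m$, where $b$ is bounded and holomorphic on $D$ and
$m\geq0$. On $E_k$ we have $\abs{f_{k+1}}\geq3/8$, so the series
\begin{equation*}
\frac{1}{f_k}=\sum_{m=0}^\infty\frac{(f_{k+1}-f_k)^m}{f_{k+1}^{m+1}}
\end{equation*}
converges uniformly there. Hence each element of $\mathcal{R}_k$ is a uniform
limit on $E_k$ of elements of $\mathcal{R}_{k+1}$. Starting with $h_0:=1/f_0$ we
choose $h_k\in\mathcal{R}_k$ such that $\abs{h_{k+1}-h_k}\leq2^{-k-2}$ on $E_k$. On
any relatively compact open subset of $D$ the $h_k$ are eventually holomorphic and
converge uniformly. Their limit $h\in\mathcal{O}(D)$ satisfies
$\abs{h-1/f_0}\leq1/2$ on $\bigcap_kE_k$. Since $\abs{f_0}<1$, the lemma follows.
\end{proof}

The set $V:=\{g\in G;\ \abs{N\circ g-N}<1/8\text{ on }\ol{D}\}$ is a neighborhood of
the identity. Since $G$ is transitive on $D$, we can fix $\eta>0$ such that each
point $z$ with $d(0,z)\leq3\eta$ is mapped to $0$ by an element of $V$. We also fix
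a number $R>\max_K\rho$ for which Lemma~\ref{Lem:Far} holds with $K'=K$.

\begin{lemma}\label{Lem:Chain}
Let $(w_k)_{k\geq0}$ be a sequence in $C$ with $\rho(w_k)\geq R$,
$d(w_k,w_{k+1})\leq3\eta$ and $\rho(w_k)\to\infty$. Then $w_0\notin K^\sharp$.
\end{lemma}

\begin{proof}
By the choice of $\eta$ we find inductively $g_k\in G$ with $g_kw_k=0$ and
$g_{k+1}g_k^{-1}\in V$. The functions $f_k:=N\circ g_k$ satisfy
$\abs{f_{k+1}-f_k}\leq1/8$ and $\abs{f_k}=\nu(\cdot,w_k)$. By the choice of $R$,
each $E_k$ contains $\Gamma K$.

Let $K'\subset D$ be compact. By Lemma~\ref{Lem:Far} we have $\Gamma K'\subset E_k$
for all but finitely many $k$. For each of the remaining $k$ the function
$\abs{f_k}$ is continuous on $\ol{D}$ and equal to $1$ on $\Lambda$, so $E_k$
contains $\gamma K'$ for all but finitely many $\gamma$. Therefore $\bigcap_kE_k$
contains $\gamma K'$ for all but finitely many $\gamma$.

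It follows that Lemma~\ref{Lem:Runge} applies and that $v:=\abs{1-f_0h}-1/2$ is
$K$--admissible. Since $f_0(w_0)=0$, we have $v(w_0)=1/2$.
\end{proof}

\begin{proposition}\label{Prop:Convex}
The space $X$ is $1$--convex.
\end{proposition}

\begin{proof}
By Proposition~\ref{Prop:Reduction} it suffices to show that the closed set
$K^\sharp/\Gamma$ is bounded. In view of~\eqref{Eqn:Inclusion} we may assume that
$C/\Gamma$ is not compact.

Let $B:=\{x\in C/\Gamma;\ \rho(x)\geq R\}$. Call two points of $B$ equivalent if
they are joined by a finite sequence in $B$ with steps of length at most $\eta$.
Distinct classes have distance at least $\eta$. So the classes are open and closed
in $B$, and only finitely many of them meet a given compact set. A bounded class
is compact. If it did not meet $\{\rho=R\}$, it would be open in $C/\Gamma$, and
its preimage in $D$ would contradict Lemma~\ref{Lem:Isolated}. Thus there are only
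finitely many bounded classes. It remains to show that a point $x$ of an unbounded
class $B_0$ does not belong to $K^\sharp/\Gamma$.

Choose a maximal subset of $B_0$ which contains $x$ and whose points have mutual
distance at least $\eta$. Join two of its points by an edge if their distance is at
most $3\eta$. Every point of $B_0$ is within $\eta$ of a vertex, so this graph is
connected and infinite. Each bounded subset of $X$ contains only finitely many
vertices. By K\"onig's lemma there is an infinite injective path
$x=x_0,x_1,\dotsc$ in the graph, and necessarily $\rho(x_k)\to\infty$. We lift it
successively to points $w_k\in C$ with $d(w_k,w_{k+1})\leq3\eta$ and apply
Lemma~\ref{Lem:Chain}.
\end{proof}

\section{Proof of the main theorem}

\subsection{Analytic sets with transverse boundary}

We have to determine the exceptional set of $X$. The first step in the next proof
is a version of the reflection principle for curves, compare~\cite{Ale}.

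\begin{proposition}\label{Prop:Disc}
Let $D$ be of tube type and let $Z\subset D$ be an irreducible closed analytic set
of positive dimension. If $\ol{Z}\setminus Z$ consists of pairwise transverse
points of $S$, then $Z$ is a diagonal disc.
\end{proposition}

\begin{proof}
The map $N\colon Z\to\Delta$ is proper. Its fibers are compact analytic subsets of
$\mbb{C}^n$, hence finite. So $Z$ is a curve and $N|_Z$ is a finite branched
covering.

We first show that $Z$ lies in an algebraic curve. Let $\ell$ be a coordinate
function and set $\ell^*(z):=\ell(z^{-1})$. Then $N\ell^*$ is a polynomial and
$\ell^*=\ol{\ell}$ on $S$. For $t\in\Delta$ let $\sigma(t)$ and $\sigma^*(t)$ be the
$k$-th elementary symmetric functions of the values of $\ell$ and of $\ell^*$ on
the fiber over $t$. The function $\sigma$ is holomorphic on $\Delta$, and
$\sigma^*$ is meromorphic with no pole except possibly at $0$. As $\abs{t}\to1$ the
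fibers approach $S$, so $\sigma^*-\ol{\sigma}\to0$. Hence the imaginary parts of
$\sigma+\sigma^*$ and $i(\sigma-\sigma^*)$ tend to zero. By Schwarz reflection both
functions are rational, and so is $\sigma$. Thus each coordinate function is
algebraic over $\mbb{C}(N)$ on $Z$, and the Zariski closure of $Z$ in $M$ is an
irreducible curve.

Let $f\colon T\to M$ be the normalization of this curve. Then $Z=f(U)$ for a
connected component $U$ of $f^{-1}(D)$, and $f(\partial U)\subset\ol{Z}\setminus Z$.
The meromorphic function $N\circ f$ maps $U$ onto $\Delta$ and $\partial U$ onto
$\partial\Delta$. In particular $\partial U$ is infinite, and we can choose
$p\in\partial U$ such that $N\circ f$ is unramified at $p$ and
$f^{-1}\bigl(f(p)\bigr)=\{p\}$. Near $p$ the set $U$ coincides with
$\{\abs{N\circ f}<1\}$, so it is a half-disc in a suitable local coordinate. After
applying an element of $G_0$ we may assume $f(p)=e$.

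Let $F:=c\circ f$, where $c$ is the Cayley transform from
Subsection~\ref{Sub:Tube}. Then $F(U)\subset\mbb{R}^n+i\Omega$, and by
transversality $F(\partial U\setminus\{p\})\subset\mbb{R}^n$. Let $\ell$ be a real
linear form which is positive on $\Omega$, extended complex-linearly. The
meromorphic function $\varphi_\ell:=\ell\circ F$ on $T$ maps $U$ into $\mbb{H}$ and
$\partial U$ into $\mbb{R}\cup\{\infty\}$. So $\varphi_\ell\colon U\to\mbb{H}$ is
proper, and in particular surjective. It therefore has a pole on $\ol{U}$, which
can only be $p$. This pole is simple, since $\im\varphi_\ell>0$ on a half-disc.
Values of large modulus are taken on $U$ only near $p$, hence only once. We
conclude that $\varphi_\ell\colon U\to\mbb{H}$ is biholomorphic.

Fix one such form $\ell_0$. For any other one, $\varphi_\ell\circ
\varphi_{\ell_0}^{-1}$ is an automorphism of $\mbb{H}$ which fixes $\infty$, hence
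a real affine map. Since the forms $\ell$ span the dual space, we get
$F=\varphi_{\ell_0}a+b$ with $a,b\in\mbb{R}^n$. Taking imaginary parts gives
$a\in\Omega$. Thus $c(Z)=\mbb{H}\cdot a+b$, and $Z$ is a diagonal disc.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~A]
By Proposition~\ref{Prop:Convex} the space $X$ is $1$--convex. If its exceptional
set $A$ is empty, then $X$ is Stein. Otherwise let $\widetilde{A}\subset D$ be the
preimage of $A$. It lies in $\Gamma K$ for some compact $K$, so its closure meets
$\partial D$ only in $\Lambda$. By Proposition~\ref{Prop:Disc} each irreducible
component $Z$ of $\widetilde{A}$ is a diagonal disc.

The proper map $N\colon\widetilde{A}\to\Delta$ has finite fibers and is surjective
on each component. Hence there are only finitely many components. The stabilizer
of $Z$ thus has finite index in $\Gamma$, and its limit set is $\Lambda$. It
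follows from Lemma~\ref{Lem:Transverse}~(1) that the boundary circle of $Z$ equals
$\Lambda$. A diagonal disc is determined by its boundary circle, being the
intersection of $D$ with the Zariski closure of this circle. Therefore
$\widetilde{A}=Z$, and $A=Z/\Gamma$ is compact and connected.
Theorem~\ref{Thm:Levi}~(1) shows that contracting it yields a Stein space.

Conversely, if $\Gamma$ acts cocompactly on a diagonal disc $Z$, then
$Z/\Gamma\subset A$, so we are in the case just described.
\end{proof}

\subsection{Applications}

In the exceptional case of Theorem~A the group $\Gamma$ is virtually a closed
surface group, and for $D\neq\Delta$ it is not Zariski dense. Even among surface
groups the exception is easy to recognize.

\begin{corollary}
Let $D$ be an irreducible bounded symmetric domain of tube type and let $\Gamma$ be
the image of a maximal representation of a closed surface group. Then $D/\Gamma$ is
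Stein if and only if $\Gamma$ preserves no diagonal disc. The quotient of the
Siegel upper half-space of degree $m\geq2$ by a Hitchin representation into
${\rm{Sp}}(2m,\mbb{R})$ is always Stein.
\end{corollary}

\begin{proof}
Maximal representations are Anosov with respect to $S$ (\cite{BILW}, \cite{GLW}),
and so are Hitchin representations (\cite{Lab}). A proper action of a closed
surface group on a disc is cocompact, which gives the first claim. The stabilizer
of a diagonal disc in ${\rm{Sp}}(2m,\mbb{R})$ is conjugate to
${\rm{SL}}(2,\mbb{R})\otimes{\rm{O}}(m)$, so the eigenvalues of each of its elements
have at most two distinct moduli. For a Hitchin representation, every non-trivial
element has eigenvalues of $2m$ distinct moduli (\cite{Lab}).
\end{proof}

\begin{corollary}
Let $\Gamma\subset{\rm{PO}}(n,1)\subset\Aut_\mathcal{O}(\mbb{B}_n)$ be discrete and
torsion-free. Then $\mbb{B}_n/\Gamma$ is Stein.
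\end{corollary}

\begin{proof}
Write $z\cdot w:=\sum z_iw_i$. The Lie ball $D$, which is of tube type, is the
component of
\begin{equation*}
\bigl\{[t:s:z]\in\mbb{P}_{n+1}(\mbb{C});\ t^2+s^2=z\cdot z,\
\abs{t}^2+\abs{s}^2>\abs{z}^2\bigr\}
\end{equation*}
containing $[i:1:0]$. Its Shilov boundary consists of the real points of the
quadric, two of which are transverse if and only if they are not orthogonal. We let
${\rm{PO}}(n,1)$ act on $(s,z)$ as the group of Lorentz transformations preserving
the time orientation, and trivially on $t$. The map
\begin{equation*}
\iota\colon\mbb{B}_n\to D,\qquad\iota(z):=\bigl[i\sqrt{1-z\cdot z}:1:z\bigr],
\end{equation*}
is an open holomorphic embedding. It is equivariant: the only ambiguity is the sign
of the square root, which is locally constant on ${\rm{PO}}(n,1)\times\mbb{B}_n$
and correct on ${\rm{O}}(n)\times\{0\}$.

The orbit $\Gamma\cdot0$ lies in the real ball. So the limit set of $\Gamma$ in
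$\partial D$ consists of points $[0:1:x]$ with $x\in\mbb{R}^n$ and $\abs{x}=1$, and
these are pairwise transverse. A diagonal disc with boundary in $\{t=0\}$ would be
contained in this hyperplane, which does not meet $D$. Hence $D/\Gamma$ is a Stein
manifold by Theorem~A. Now $\mbb{B}_n/\Gamma$ is a domain in a Stein manifold which
has a Stein covering, and every such domain is Stein (\cite[Section~4.3]{Mie1}).
\end{proof}

We close with some comments on the hypotheses.

\begin{example}
A non-uniform lattice in ${\rm{PU}}(n,1)$, $n\geq2$, is transverse and
geometrically finite, and its quotient carries only constant holomorphic
functions. So neither the tube type condition in Theorem~A nor the condition on
parabolic subgroups in Theorem~B can be omitted.
\end{example}

\begin{example}
The condition $\Lambda\subset S$ is needed as well, as a classical construction of
Grauert shows. Let $\Gamma$ be a cocompact torsion-free Fuchsian group and let
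$\chi\colon\Gamma\to{\rm{U}}(1)$ be a character of infinite order. Let $\Gamma$ act
on $\Delta^2$ by $\gamma(z,w):=(\gamma z,\chi(\gamma)w)$. If $\sum f_k(z)w^k$ is
invariant, then each $\abs{f_k}$ is invariant, so $f_k$ is constant, and it is zero
for $k\geq1$. Thus $\Delta^2/\Gamma$ is not holomorphically convex. As a subgroup
of the automorphism group of the Siegel space of degree two, $\Gamma$ is Anosov
with respect to $\mbb{P}_3(\mbb{R})$, and the quotient contains $\Delta^2/\Gamma$ as
a closed submanifold. Hence $S$ cannot be replaced by an arbitrary flag manifold in
Theorems~A and~B.
\end{example}

\begin{remark}
We do not know whether Theorem~A holds under the sole assumption
$\Lambda\subset S$. In Section~5 transversality of the limit points is used only to
ensure that the polynomial hull of $L_K$ meets $\partial D$ inside $S$.
\end{remark}

\end{document}
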